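\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\IS}{\textnormal{IS}}
\newcommand{\bases}{\textnormal{bases}}
\newcommand{\opt}{\textnormal{opt}}
\newcommand{\OPT}{\textnormal{OPT}}
\newcommand{\eps}{\varepsilon}

\title{A Direct Lower Bound for Matroid Optimization Problems\\ with a Linear Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
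Doron-Arad, Kulik and Shachnai proved that none of the seven non-trivial
\emph{matroid optimization problems with a linear constraint} (MOL) has a randomized
fully polynomial-time approximation scheme in the membership oracle model. They first
prove a lower bound for \textsc{exact matroid basis}, and then reduce that problem to
each MOL problem by adding a large offset to all values and weights.

We give a direct, self-contained proof of about one page, with no intermediate problem
and no offset. The elements are $1,\dots,n$. Element $e$ has weight $e$, and its value
is $e+1$, $e-1$ or $n-e$, depending on the problem. With these values, a one-line
inequality shows that an approximation scheme must output a basis hidden in the matroid.
Since the numbers stay small, the proof also shows that a $(1+\eps)$-approximation
requires $2^{\Omega(1/\sqrt{\eps})}$ oracle queries.
\end{abstract}

\section{Introduction}

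Let $E$ be a finite set and let $\cI\subseteq 2^E$ be a family of \emph{independent sets}.
The pair $(E,\cI)$ is a \emph{matroid} if (i) the empty set is independent, (ii) subsets
of independent sets are independent, and (iii) whenever $A,B\in\cI$ and $|A|>|B|$, some
$e\in A\setminus B$ satisfies $B+e\in\cI$. Here $B+e$ stands for $B\cup\{e\}$. The largest
size of an independent set is the \emph{rank}, and the independent sets of that size are
the \emph{bases}.

The greedy algorithm optimizes a linear function over a matroid, but one more linear
constraint makes the task NP-hard. The standard example is \textsc{budgeted matroid
independent set} (BM), which asks for a most valuable independent set whose weight is
within a budget. Without the matroid this is \textsc{knapsack}, which has a fully
polynomial-time approximation scheme~\cite{La79}. Doron-Arad, Kulik and
Shachnai~\cite{DKS24} showed that BM and its relatives have no such scheme. The purpose of
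this paper is to give a simpler proof of their theorem.

We use their conventions. A solution is \emph{$(1+\eps)$-approximate} if its value is at
least $\OPT/(1+\eps)$ in a maximization problem, or at most $(1+\eps)\OPT$ in a
minimization problem. A \emph{randomized $(1+\eps)$-approximation algorithm} outputs such
a solution with probability at least $\frac12$ on every instance that has a solution, and
reports infeasibility on the other instances. A family of such algorithms, one for each
$\eps>0$, is a randomized \emph{Fully PTAS} if it runs in time $(|I|/\eps)^{O(1)}$, where
$|I|$ is the encoding size of the instance. It is a randomized \emph{Efficient PTAS} if it
runs in time $f(1/\eps)\cdot|I|^{O(1)}$ for a computable function $f$.

\subsection{Our Results}

Fix a triple
$P=(\opt,\cF,\triangleleft)\in\{\max,\min\}\times\{\IS,\bases\}\times\{\le,\ge\}$.
An instance $(E,\cI,v,w,L)$ of \emph{$P$-MOL} consists of a matroid, values and weights
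$v,w:E\to\mathbb{R}_{\ge0}$, and a bound $L\ge0$. Write $v(S)=\sum_{e\in S}v(e)$, and
likewise $w(S)$. A \emph{solution} is an independent set (if $\cF=\IS$) or a basis (if
$\cF=\bases$) $S$ with $w(S)\triangleleft L$. The goal is to maximize or minimize $v(S)$,
as specified by $\opt$. For $(\min,\IS,\le)$ the empty set is always optimal; let $\cQ$ be
the set of the other seven triples.

In \emph{oracle} $P$-MOL the input lists only $E,v,w,L$. The algorithm learns about $\cI$
by asking whether sets of its choice are independent, at a cost of one time unit per query.
The main theorem of~\cite{DKS24} is the following.

\begin{theorem}[\cite{DKS24}]\label{thm:main}
If $P\in\cQ$, then oracle $P$-MOL does not have a randomized Fully PTAS.
\end{theorem}

We prove it in a quantitative form.

\begin{theorem}\label{thm:queries}
Let $P\in\cQ$ and let $n$ be a positive multiple of $4$. There is an oracle $P$-MOL
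instance with $n$ elements, in which $v$, $w$ and $L$ take integer values in $[0,n^2]$,
with the following property. For $0<\eps\le 1/n^2$, every randomized
$(1+\eps)$-approximation algorithm for oracle $P$-MOL makes at least $2^{n/4-1}-1$ queries
on this instance in expectation.
\end{theorem}

Taking $n$ to be the largest multiple of $4$ that is at most $1/\sqrt{\eps}$ shows that
every randomized Efficient PTAS has $f(1/\eps)=2^{\Omega(1/\sqrt{\eps})}$ as $\eps\to0$.
The arXiv version of~\cite{DKS24} announces the weaker bound
$\Omega(2^{\eps^{-1/4}})$ and defers its proof. Table~\ref{tab:compare} compares the two
proofs of Theorem~\ref{thm:main}.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Step & Proof in~\cite{DKS24} & This paper\\
\midrule
Intermediate problem & \textsc{exact matroid basis} & none\\
Many hiding places & two pigeonhole arguments & unions of pairs $\{e,n+1-e\}$\\
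Small independent sets & large offset in $v$ and $w$ & no separate treatment\\
The seven problems & a reduction with four lemmas & four one-line inequalities\\
\bottomrule
\end{tabular}
\caption{The two proofs of Theorem~\ref{thm:main}.}
\label{tab:compare}
\end{table}

\subsection{Technical Contribution}

Consider BM on a matroid of rank $k$, and call a set \emph{tight} if it has size exactly
$k$ and weight exactly $L$. As in~\cite{DKS24}, the matroid makes all tight sets dependent
except for one hidden set $Z$. We must choose the values so that every other solution is
worse than $Z$.

The natural choice $v=w$ fails, because a set with fewer than $k$ elements may also have
weight $L$. The reduction in~\cite{DKS24} adds an offset larger than the total weight to
every value and every weight. Its analysis then treats small sets and bases separately,
for each direction of the objective and of the constraint.

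We leave the weights alone and take $v(e)=w(e)+1$. Every solution $S$ then satisfies
\[
v(S)=w(S)+|S|\le L+k,
\]
with equality only when $S$ is tight. So $Z$ is the unique optimum, and no estimate for
small sets is needed. The other six problems are handled by the same identity with other
coefficients, on the same matroid and with the same $w$ and $L$. The optimum is below
$n^2$, so an algorithm with error $1/n^2$ has to output $Z$. This is a search problem, and
we bound its query complexity directly.

\subsection{Implications and Prior Work}

\paragraph{The hidden basis.}
Our matroids are not new. They are the $\Pi$-matroids of~\cite{DKS24} for one explicit
choice of parameters, and comparing two oracles that differ on a single set is also the
method of that paper. Hiding one set in a paving matroid goes back to the lower bounds for
matroid matching of Lov\'asz~\cite{Lo78} and of Jensen and Korte~\cite{JK82}. The matroid
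axioms hold because two sets of equal size and equal sum cannot differ in a single
exchange, which is the idea behind the codes of Graham and Sloane~\cite{GS80}. H\"orsch et
al.~\cite{HIMOS24} use matroids of this kind in query lower bounds for group-labeled bases.

\paragraph{The choice of values.}
Knapsack instances in which each value exceeds the weight by a constant are known as
\emph{strongly correlated} (see~\cite{Pi05}). Bounding their optimum through a cardinality
inequality is a standard tool in exact algorithms~\cite{MT97}. Our contribution is to use
this bound in place of the reduction of~\cite{DKS24}.

\paragraph{Approximation schemes.}
BM has a PTAS~\cite{BBGS11} and an Efficient PTAS~\cite{DKS23}. Extending the method of
Hassin and Levin~\cite{HL04}, Doron-Arad, Shachnai and Shmerler~\cite{DSS26} recently
obtained an Efficient PTAS for all seven problems, with
$f(1/\eps)=(1/\eps^2)^{O(1/\eps)}$. Theorem~\ref{thm:queries} limits how far this can be
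improved. For the absence of a Fully PTAS they cite~\cite{DKS24}, and we know of no other
proof of Theorem~\ref{thm:main}.

\paragraph{Exact Matroid Basis (EMB).}
This problem asks whether a matroid with non-negative integer weights has a basis of a
prescribed weight. It has a randomized pseudo-polynomial algorithm for linear matroids
with a given representation~\cite{CGM92}, and it is fixed-parameter tractable in the
largest weight for all matroids~\cite{ERW24}. In the oracle model it has no
pseudo-polynomial algorithm~\cite{DKS24}. We do not use this result, but it follows from
our instances as well.

\paragraph{Organization.}
Section~\ref{sec:matroids} defines the matroids, and Section~\ref{sec:hardness} proves
Theorems~\ref{thm:main} and~\ref{thm:queries}. These two sections rely on no outside
result. Section~\ref{sec:further} derives the lower bounds of~\cite{DKS24} for EMB and for
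explicitly encoded matroids. Section~\ref{sec:discussion} lists open questions.

\section{The Hard Matroids}\label{sec:matroids}

Let $n$ be a positive multiple of $4$, and set
\[
E=\{1,\dots,n\},\qquad w(e)=e,\qquad k=\frac n2,\qquad L=\frac{n(n+1)}4 .
\]
A set $S\subseteq E$ is \emph{tight} if $|S|=k$ and $w(S)=L$. Let $\cT$ be the family of
tight sets.

\begin{observation}\label{obs:count}
$|\cT|\ge 2^{n/4}$.
\end{observation}

\begin{proof}
Split $E$ into the $n/2$ pairs $\{e,n+1-e\}$, each of weight $n+1$. The union of any $n/4$
pairs is tight, and $\binom{n/2}{n/4}\ge2^{n/4}$.
\end{proof}

\begin{definition}\label{def:matroid}
For $\Pi\subseteq\cT$, let
$\cI(\Pi)=\{S\subseteq E \mid |S|\le k,\ S\notin\cT\}\cup\Pi$.
\end{definition}

\begin{lemma}\label{lem:matroid}
For every $\Pi\subseteq\cT$, the pair $(E,\cI(\Pi))$ is a matroid of rank $k$.
\end{lemma}

\begin{proof}
All sets of size less than $k$ are independent, and no set of size more than $k$ is. This
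gives (i) and (ii). For (iii), let $A,B$ be independent with $|A|>|B|$. If
$A\setminus B=\{e\}$, then $B+e=A$ is independent. Otherwise, take distinct
$e,e'\in A\setminus B$. The sets $B+e$ and $B+e'$ have size at most $k$ and different
weights, so one of them is not tight, and hence is independent. The rank is $k$ because
$\{1,\dots,k\}$ has weight less than $L$ and so is independent.
\end{proof}

\section{Hardness of Matroid Optimization with a Linear Constraint}\label{sec:hardness}

Only the value function depends on the problem. Below, $\cF$ is either $\IS$ or $\bases$,
so the three cases cover all of $\cQ$.

\begin{definition}\label{def:instance}
For $P\in\cQ$ and $\Pi\subseteq\cT$, let $I_P(\Pi)$ be the $P$-MOL instance
$(E,\cI(\Pi),v,w,L)$ with
\[
v(e)=\begin{cases}
e+1 & \text{if } P=(\max,\cF,\le),\\
e-1 & \text{if } P=(\min,\cF,\ge),\\
n-e & \text{if } P=(\max,\cF,\ge)\text{ or } P=(\min,\bases,\le).
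\end{cases}
\]
\end{definition}

\begin{lemma}\label{lem:optimum}
If $\Pi\ne\emptyset$ and $0<\eps\le1/n^2$, then $I_P(\Pi)$ has a solution, and all of its
$(1+\eps)$-approximate solutions belong to $\Pi$.
\end{lemma}

\begin{proof}
Every member of $\Pi$ is a basis of weight exactly $L$, and so is a solution. Any solution
$S$ satisfies $w(S)\triangleleft L$ and $|S|\le k$, with $|S|=k$ if $\cF=\bases$.
Therefore
\[
\begin{array}{l@{\qquad}l}
P=(\max,\cF,\le): & v(S)=w(S)+|S|\ \le\ L+k,\\[2pt]
P=(\min,\cF,\ge): & v(S)=w(S)-|S|\ \ge\ L-k,\\[2pt]
P=(\max,\cF,\ge): & v(S)=n|S|-w(S)\ \le\ nk-L,\\[2pt]
P=(\min,\bases,\le): & v(S)=nk-w(S)\ \ge\ nk-L.
\end{array}
\]
In each line, equality holds if and only if $S$ is tight. The independent tight sets are
the members of $\Pi$, so these are exactly the optimal solutions. Finally,
$\OPT\le k(n+1)<n^2$, so the value of a $(1+\eps)$-approximate solution differs from
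$\OPT$ by at most $\eps\cdot\OPT<1$. As values are integers, such a solution is optimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:queries}]
The hard instance is $I_P(\emptyset)$. Let $\cA$ be a randomized $(1+\eps)$-approximation
algorithm. For a string $b$ of random bits, let $R(b)$ consist of the sets that $\cA$
queries on $I_P(\emptyset)$ when using $b$, together with the set it outputs, if any.

Fix $Z\in\cT$. The instances $I_P(\emptyset)$ and $I_P(\{Z\})$ have the same explicit
input, and their oracles differ only on $Z$. Hence, if $Z\notin R(b)$, then $\cA$ runs
identically on both instances when using $b$, and does not output $Z$. By
Lemma~\ref{lem:optimum}, $\cA$ outputs $Z$ on $I_P(\{Z\})$ with probability at least
$\frac12$. Thus $\Pr[Z\in R(b)]\ge\frac12$. Summing over $Z$ and using
Observation~\ref{obs:count},
\[
\mathbb{E}\,|R(b)|\ \ge\ \sum_{Z\in\cT}\Pr[Z\in R(b)]\ \ge\ 2^{n/4-1}.
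\]
The number of queries is at least $|R(b)|-1$, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The instance of Theorem~\ref{thm:queries} has encoding size $O(n\log n)$. A randomized
Fully PTAS with $\eps=1/n^2$ would make $n^{O(1)}$ queries on it, which is less than
$2^{n/4-1}-1$ for large $n$.
\end{proof}

\section{Exact Bases and the Standard Computational Model}\label{sec:further}

The proof of the main theorem is now complete. The same instances also yield two
companion results of~\cite{DKS24}. In the first, a randomized algorithm must accept
each ``yes''-instance with probability at least $\frac12$, and must never accept a
``no''-instance.

\begin{corollary}[\cite{DKS24}]
No randomized algorithm decides EMB in the oracle model in time polynomial in the number
of elements, the total weight and the target.
\end{corollary}

\begin{proof}
The matroid $(E,\cI(\Pi))$ has a basis of weight $L$ if and only if $\Pi\ne\emptyset$. So
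the algorithm never accepts for $\Pi=\emptyset$, and it accepts with probability at least
$\frac12$ for $\Pi=\{Z\}$, where $Z\in\cT$. The two runs agree until $Z$ is queried.
Hence, for $\Pi=\emptyset$, each $Z\in\cT$ is queried with probability at least $\frac12$.
This is at least $2^{n/4-1}$ queries in expectation, whereas $|E|,w(E),L\le n^2$.
\end{proof}

A \emph{matroid decoder} maps bit strings to matroids so that, in time polynomial in the
length of the string, one can list the ground set and test any set for independence. Each
decoder defines a version of $P$-MOL in which a string replaces the oracle.

\begin{corollary}[\cite{DKS24}]
Assume $\mathrm{P}\ne\mathrm{NP}$. There is a matroid decoder under which no $P$-MOL
problem with $P\in\cQ$ has a deterministic Fully PTAS.
\end{corollary}

\begin{proof}
As in~\cite{DKS24}, we let $\Pi$ encode satisfying assignments. Let $\varphi$ be a CNF
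formula whose variables are $x_1,\dots,x_m$, with $m\ge1$, and put $n=4m$. Let
$\Pi_\varphi$ consist of the tight sets $S$ for which the assignment ``$x_j$ is true if
and only if $j\in S$'' satisfies $\varphi$. Decode $\varphi$ as $(E,\cI(\Pi_\varphi))$,
and decode malformed strings as some fixed matroid. Independence can be tested in
polynomial time, so this is a matroid decoder.

Every $X\subseteq\{1,\dots,m\}$ equals $S\cap\{1,\dots,m\}$ for a tight set $S$: take the
$m$ pairs $\{j,n+1-j\}$ with $j\in X$ or $m<j\le 2m-|X|$. Thus $\varphi$ is satisfiable if
and only if $\Pi_\varphi\ne\emptyset$. By Lemma~\ref{lem:optimum}, this holds if and only
if a Fully PTAS, run on $I_P(\Pi_\varphi)$ with $\eps=1/n^2$, outputs a member of
$\Pi_\varphi$. This would decide satisfiability in polynomial time.
\end{proof}

\section{Discussion}\label{sec:discussion}

The proof rests on making the objective a linear combination of weight and cardinality, so
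that a solution is optimal exactly when it meets both the linear constraint and the rank
bound with equality. It also shows where the excluded problem $(\min,\IS,\le)$ drops out:
the fourth inequality in Lemma~\ref{lem:optimum} is the only one that needs $S$ to be a
basis.

The best dependence on $\eps$ in an Efficient PTAS remains open. It lies between the bound
$2^{\Omega(1/\sqrt{\eps})}$ proved here and the bound
$2^{O((1/\eps)\log(1/\eps))}$ of~\cite{DSS26}. Our argument also says nothing about
graphic or linear matroids given by a representation, for which~\cite{DKS24} asks whether
a Fully PTAS exists.

\end{document}
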